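\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mumax}{\mu_{\max}}
\newcommand{\mumin}{\mu_{\min}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title{The optimal Maslov index bound for Hofer's distance on diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be the largest difference between the Maslov indices of the intersection points of two diameters in the disk of area $1$. We show that their Hofer distance is less than $\frac12(\lfloor g/2\rfloor+1)$, and that this is best possible for every $g$. We also obtain a bound with optimal slope for Lagrangian graphs in the bidisk.
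\end{abstract}

\section{Introduction and results}

The purpose of this note is to find the optimal form of a theorem of Humili\`ere \cite{humiliere}. Our setting is that of Khanevsky \cite{khanevsky}, except that we allow the disk to be cut into unequal parts. Let $D\subset\C$ be the open unit disk, with coordinate $z=x+iy$ and area form $\omega=\frac1\pi dx\wedge dy$. Hamiltonians on $D$ are smooth, time dependent and compactly supported. The isotopy $\phi_H^t$ is generated by the vector field $X_H$ with $\omega(X_H,\cdot)=dH$, and we put
$$e^+(H)=\int_0^1\max H_t\,dt,\qquad e^-(H)=-\int_0^1\min H_t\,dt .$$

Fix $c\in[0,1)$ and let $L_0=D\cap\{y=c\}$. Let $D^+$ and $D^-$ be the parts of $D$ above and below $L_0$, and let $\alpha\in(0,\frac12]$ be the area of $D^+$. A \emph{chord} is a curve of the form $\phi_H^1(L_0)$. When $c=0$, so that $\alpha=\frac12$, chords are called \emph{diameters}. Hofer's distance between two chords is
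$$d(L,L')=\inf\{e^+(H)+e^-(H)\ |\ \phi_H^1(L)=L'\}.$$
It is invariant under Hamiltonian diffeomorphisms, so it is enough to study $d(L,L_0)$. We say that $L$ is \emph{transverse} to $L_0$ if $L\cap L_0$ consists of two disjoint end segments and of finitely many transverse intersection points, which we call \emph{crossings}. For area reasons there is then at least one crossing.

Khanevsky \cite{khanevsky} used the quasimorphisms of Entov and Polterovich \cite{entov-polterovich} to show that $d$ is unbounded on diameters, and he proved that $d(L,L_0)\leq \frac n8+1$ for a diameter with $n$ crossings. Unboundedness has since been established in many other situations, among them balls \cite{seyfaddini}, bidisks \cite{masatani} and, recently, equators of the sphere \cite{polterovich-shelukhin}. Upper bounds are scarcer. Dietzsch \cite{dietzsch} gave one for equators of the cylinder, as a weighted sum over the bars of the Floer barcode. The bound of \cite{humiliere} has the special feature that it does not involve the number of crossings, but only their Maslov indices.

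\medskip
To define these indices, orient $L$ from its left end to its right end. Let $\theta:L\to\R$ be the continuous argument of the tangent vector which vanishes near the left end. It vanishes near the right end too, since $L$ is isotopic to $L_0$. The \emph{Maslov index} of a crossing $x$ is
$$\mu(x)=\lfloor\theta(x)/\pi\rfloor+\tfrac12 .$$
This differs from the index of \cite{humiliere} by an additive constant. We write $\mumax$ and $\mumin$ for its extreme values, and we set
$$g=\mumax-\mumin,\qquad P=\tfrac12+\mumax,\qquad N=\tfrac12-\mumin .$$
The integer $g$ is the \emph{index gap} of $L$. The integers $P$ and $N$ are non-negative (see Section \ref{section winding}), and $P+N=g+1$.

Humili\`ere's theorem states that $d(L,L_0)\leq g-\frac12$ for a diameter with $g\geq1$. He also reports a suggestion of Khanevsky that the slope $1$ might be lowered to $\frac14$. From below, the estimates of \cite{khanevsky} show that the slope is at least $\frac18$. Our main result gives the exact answer for each value of $g$.

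\begin{theo}\label{theo main}
Every chord $L$ transverse to $L_0$, with index gap $g$, satisfies
$$d(L,L_0)<\alpha\left(\left\lfloor\frac g2\right\rfloor+1\right).$$
For every $\alpha\in(0,\frac12]$ and every integer $g\geq0$, the right-hand side is the supremum of $d(L,L_0)$ over the chords with index gap $g$.
\end{theo}

\begin{remark}
For diameters the optimal bounds are thus $\frac12,\frac12,1,1,\frac32,\frac32,\ldots$ for $g=0,1,2,\ldots$, and the optimal slope is $\frac14$. Since $2g\leq n$, the theorem implies the upper bounds of both \cite{humiliere} and \cite{khanevsky}.
\end{remark}

Positive and negative indices control the two halves of the energy separately, and here again we can find the best constants.

\begin{theo}\label{theo one-sided}
Let $L$ be a chord transverse to $L_0$. For every $\eps>0$ there is a Hamiltonian $H$ with $\phi_H^1(L_0)=L$ and
$$e^+(H)\leq\alpha\lceil P/2\rceil+\eps,\qquad e^-(H)\leq\alpha\lceil N/2\rceil+\eps .$$
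For every pair of non-negative integers $(P,N)\neq(0,0)$, neither $\alpha\lceil P/2\rceil$ nor $\alpha\lceil N/2\rceil$ can be replaced by a smaller number.
\end{theo}

The question of such bounds in higher dimension is raised in \cite{humiliere}. We answer it for one class of Lagrangian surfaces. Equip $D\times D$ with the form $(-\omega)\oplus\omega$. The graph $\Gamma_\phi$ of a Hamiltonian diffeomorphism $\phi$ of $D$ is the image of the diagonal $\Delta$ under a compactly supported Hamiltonian isotopy of $D\times D$. We define $d(\Gamma_\phi,\Delta)$ as above, using all such isotopies. We call $\Gamma_\phi$ \emph{transverse} to $\Delta$ if the fixed point set of $\phi$ consists of a collar of $\partial D$ and of a finite non-empty set of non-degenerate points. Up to sign and an additive constant, the Maslov indices of these points are their Conley--Zehnder indices. Their largest difference is again called the index gap.

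\begin{theo}\label{theo graphs}
If $\Gamma_\phi$ is transverse to $\Delta$, with index gap at most $g$, then
$$d(\Gamma_\phi,\Delta)\leq\frac g4+\frac52 .$$
The supremum of $d(\Gamma_\phi,\Delta)$ over these graphs is at least $\lfloor g/4\rfloor+1$.
\end{theo}

\begin{remark}
The slope in Theorem \ref{theo graphs} is therefore optimal, but we do not determine the best additive constant. Nor do we settle the higher dimensional problem for Lagrangians other than these graphs.
\end{remark}

Here is the plan of the proof of Theorem \ref{theo main}. As in \cite{khanevsky}, we transfer area between the components of $D\setminus(L\cup L_0)$, towards a component which touches $\partial D$. In \cite{khanevsky} and \cite{humiliere} crossings are removed one pair after another. We remove none: the curves stay fixed and the area form is deformed, in a single step. The cost of this deformation is the oscillation of an average of winding numbers (Section \ref{section area}). Each additional turn around a point forces the index to change by $2$ (Section \ref{section winding}), and only the area $\alpha$ of $D^+$ has to be moved far. A parity argument then gives the exact constant (Section \ref{section upper}). The extremal chords are spirals, whose distance to $L_0$ we estimate with a spectral invariant (Section \ref{section lower}). Theorem \ref{theo graphs} is proved along parallel lines in Section \ref{section graphs}.

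\section{Two lemmas on winding numbers}\label{section winding}

In Sections \ref{section winding} to \ref{section upper}, $L$ is a fixed chord transverse to $L_0$. Let $U^+$ and $U^-$ be the components of $D\setminus L$, labelled so that $U^\pm$ agrees with $D^\pm$ near $\partial D$. We put
$$Q^+=D^+\cap U^+,\quad Q^-=D^-\cap U^-,\quad B^+=D^+\cap U^-,\quad B^-=D^-\cap U^+ .$$
The sets $B^+$ and $B^-$ are relatively compact in $D$ and have the same area $b>0$. The finitely many components of $D\setminus(L\cup L_0)$ are called \emph{faces}. The face of $Q^+$ adjacent to $\partial D$ is denoted by $O$.

For $x\in L\cap L_0$, let $\gamma_x$ be the loop which follows $L$ from the left end segment to $x$ and returns along $L_0$. Let $w_x(p)$ be its winding number around a point $p\notin L\cup L_0$. The function $w_x$ is constant on each face and vanishes on $O$. If $x$ lies in the left end segment then $w_x=0$. If $x$ lies in the right end segment then $w_x=\mathbf 1_{B^-}-\mathbf 1_{B^+}$.

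We use the theorem of turning tangents in the following form.

\begin{itemize}
\item[(T)] Consider a simple, piecewise smooth arc without cusps in a half-plane $\{\mathrm{Re}\,\zeta\leq t_0\}$. Suppose that it meets the boundary line at its two endpoints only, and transversely. Follow the argument of its tangent, starting in $(\frac\pi2,\frac{3\pi}2)$ and jumping by less than $\pi$ at the corners. The final value lies in $(-\frac\pi2,\frac\pi2)$ if the arc ends above its starting point, and in $(\frac{3\pi}2,\frac{5\pi}2)$ otherwise.
\end{itemize}

After a rotation, (T) applies to the arc of $L$ between two consecutive crossings. It shows that their indices differ by $\pm1$, according to the rule which defines the index in \cite{humiliere}. It also applies to the first and last arcs of $L\setminus L_0$, once their tangential endpoints have been made transverse by a $C^1$-small perturbation. This shows that the first and last crossings have index $\pm\frac12$. Hence $P,N\geq0$, and a chord with $n$ crossings satisfies
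\begin{equation}\label{eq crossings}
2g\leq n .
\end{equation}

\begin{lemma}\label{lemma first}
Let $p\in D^+\setminus L$ and let $k$ be a non-zero integer. Suppose that $x$ is the first crossing along $L$ with $w_x(p)=k$. Then
$$\mu(x)=2k-\tfrac12\ \text{ if }k>0,\qquad\mu(x)=2k+\tfrac32\ \text{ if }k<0 .$$
\end{lemma}

\begin{proof}
Extend $L$ outside $D$ along the line $\{y=c\}$, and choose a circle $\{|z-p|=r\}$ which surrounds $\overline D$. Let $z_-$ be the left intersection point of this circle with the line. Let $C$ be the path which follows $L$ from $z_-$ to $x$, and then moves radially away from $p$ until it reaches the circle. Let $\varphi$ be the continuous determination of $\arg(z-p)$ along $C$ with $\varphi(z_-)\in(-\pi,-\frac\pi2)$.

Whenever $C$ is in the half-plane $\Pi=\{y\leq c\}$, we have $\varphi\in(2\pi j-\pi,2\pi j)$ for a unique integer $j$, which we call the level. The level is constant on every subarc contained in $\Pi$. It equals $0$ on the initial segment of $C$, and $w_{x'}(p)$ at a crossing $x'$. A point of $L\cap\Pi$ which precedes $x$ is joined, within $L\cap\Pi$, either to the initial segment or to a crossing which precedes $x$. Its level is therefore different from $k$.

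This has two consequences. First, $L$ points downward at $x$. Second, since the radial part of $C$ lies in $\Pi$ and has level $k$, the path $\zeta=\log|z-p|+i\varphi$ is simple. It lies in $\{\mathrm{Re}\,\zeta\leq\log r\}$ and satisfies the hypotheses of (T).

Extend $\theta$ to $C$. The argument of the tangent of $\zeta$ is $\theta-\varphi$. It starts in $(\frac\pi2,\pi)$ and ends at a multiple of $2\pi$. The path $\zeta$ ends above its starting point exactly when $k>0$. By (T), on the radial part of $C$ we have $\theta=\varphi(x)$ if $k>0$, and $\theta=\varphi(x)+2\pi$ if $k<0$. Both tangents of $C$ at the corner $x$ point downward, so their arguments lie between the same two consecutive multiples of $\pi$. As $\varphi(x)\in(2\pi k-\pi,2\pi k)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma range}
For every crossing $x$,
\begin{align*}
-\lfloor N/2\rfloor&\leq w_x(p)\leq\lfloor P/2\rfloor&&\text{if }p\in Q^+,\\
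-\lceil N/2\rceil&\leq w_x(p)\leq\lceil P/2\rceil-1&&\text{if }p\in B^+.
\end{align*}
\end{lemma}

\begin{proof}
Let $k=w_x(p)$. By Lemma \ref{lemma first}, $k>0$ implies $2k\leq P$, and $k<0$ implies $-2k\leq N+1$. Hence, for all $p\in D^+\setminus L$,
\begin{equation}\label{eq first hit}
-\lceil N/2\rceil\leq w_x(p)\leq\lfloor P/2\rfloor .
\end{equation}
Now reflect the picture by $z\mapsto-\bar z$, and orient the reflected chord from left to right. All indices change sign, so $P$ and $N$ are exchanged. The loop attached to the reflected crossing is made of the parts of the two curves which $\gamma_x$ does not use. Its winding number around $-\bar p$ is $m-w_x(p)$, where $m$ is the value of $w_{\,\cdot\,}(p)$ on the right end segment. So \eqref{eq first hit} also gives
$$-\lceil P/2\rceil\leq m-w_x(p)\leq\lfloor N/2\rfloor .$$
It remains to recall that $m=0$ for $p\in Q^+$ and $m=-1$ for $p\in B^+$.
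\end{proof}

\section{Moving area between faces}\label{section area}

Let $\nu$ be a finite measure on $D\setminus(L\cup L_0)$, for instance an area form. We define a function on $L\cap L_0$ by
$$\A_\nu(x)=\int w_x\,d\nu .$$
It depends only on the masses of the faces. It vanishes on the end segments when $\nu(B^+)=\nu(B^-)$. The next proposition bounds the cost of sending all the area of $D^+$ to $O$ and all the area of $D^-$ to $Q^-$.

\begin{prop}\label{prop transport}
Let $\nu$ be a positive measure of mass $1-\alpha$, supported on a finite subset of $Q^-$, and let $h=\A_\omega-\A_\nu$. For every $\eps>0$ there is a Hamiltonian $H$ with $\phi_H^1(L_0)=L$ and
$$e^+(H)\leq\max_{L\cap L_0}h+\eps,\qquad e^-(H)\leq-\min_{L\cap L_0}h+\eps .$$
\end{prop}

The proof rests on two applications of Moser's method. The first is a quantitative version of Khanevsky's observation \cite{khanevsky} that the pair $(L,L_0)$ is determined by its combinatorics and by the areas of its faces.

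\begin{lemma}\label{lemma moser}
Let $\omega'$ be an area form on $D$, equal to $\omega$ outside a compact set, such that $\omega'(D)=1$ and $\omega'(D^+)=\omega'(U^+)=\alpha$. Let $I$ be an open interval containing all values of $\A_\omega-\A_{\omega'}$. Then there are a compactly supported diffeomorphism $\rho$ and a Hamiltonian $H$ with values in $I$ such that
$$\rho(L_0)=L_0,\qquad\rho^*\omega'=\omega,\qquad\phi_H^1(\rho^{-1}(L))=L .$$
\end{lemma}

\begin{proof}
Write $\omega-\omega'=d\eta$ with $\eta$ compactly supported. By Stokes' formula, $\int_{L_0}\eta=\int_L\eta=0$. After subtracting the differential of a compactly supported function, we may assume that the pull-back of $\eta$ to $L_0$ vanishes. Its pull-back to $L$ is $df$ for a compactly supported $f:L\to\R$, and for $x\in L\cap L_0$ we have
$$f(x)=\int_{\gamma_x}\eta=\int w_x\,d\eta=\A_\omega(x)-\A_{\omega'}(x)\in I .$$
In particular $0\in I$. Let $\chi:L\to[0,1]$ be smooth, equal to $1$ near $L\cap L_0$ and supported in $f^{-1}(I)$. The function $(1-\chi)f$ extends to a function with compact support in $D\setminus L_0$. Subtracting its differential from $\eta$ replaces $f$ by $\chi f$. We may thus assume that $f$ takes its values in $I$. We extend it to a compactly supported function $F:D\to I$.

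Let $\omega_t=\omega'+t\,d\eta$ for $t\in[0,1]$, and define $Y_t$ by $\omega_t(Y_t,\cdot)=-\eta$. This vector field is tangent to $L_0$. Let $\rho_t$ be its flow, normalized by $\rho_1=\mathrm{id}$. Then $\rho_t^*\omega_t=\omega$ and $\rho_t(L_0)=L_0$. The isotopy $\rho_t^{-1}$ has velocity field $Z_t=-\rho_t^*Y_t$, and $\omega(Z_t,\cdot)=\rho_t^*\eta$. Put $H_t=F\circ\rho_t$. The forms $\omega(Z_t,\cdot)$ and $dH_t$ have the same pull-back to $L_t'=\rho_t^{-1}(L)$, so $X_H-Z_t$ is tangent to $L_t'$. It follows that $\phi_H^t(L_0')=L_t'$, and we take $\rho=\rho_0$.
\end{proof}

\begin{lemma}\label{lemma avoid}
For every finite set $S\subset Q^-$ there is a Hamiltonian $G$ with $\phi_G^1(L_0)=L$ such that all the $dG_t$ vanish on a fixed neighbourhood of $S$.
\end{lemma}

\begin{proof}
Write $L=\phi(L_0)$ with $\phi$ Hamiltonian. The finite set $S\cup\phi^{-1}(S)$ lies in $D^-$. Pushing $L_0$ upward, with no regard for area, we find a smooth isotopy $\kappa_t$ with compact support in $D\setminus(S\cup\phi^{-1}(S))$, such that $\kappa_1(L_0)$ is disjoint from the support of $\phi$. Then
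$$\xi_t=\phi\circ\kappa_t^{-1}\circ\phi^{-1}\circ\kappa_t$$
has compact support in $D\setminus S$, and $\xi_0=\mathrm{id}$, $\xi_1(L_0)=L$. We make this isotopy area preserving in two steps. All primitives and isotopies below have compact support in $D\setminus S$.

If $Y_t$ is the velocity field of $\xi_t$, then $\eta_t=\int_0^t\xi_s^*\big(\omega(Y_s,\cdot)\big)ds$ is a primitive of $\xi_t^*\omega-\omega$. We have $\int_{L_0}\eta_1=\omega(U^+)-\omega(D^+)=0$. So $\xi_1^*\omega-\omega$ also has a primitive whose pull-back to $L_0$ vanishes. Moser's method gives an isotopy $\rho_t$ preserving $L_0$, with $\rho_0=\mathrm{id}$ and $\rho_1^*\xi_1^*\omega=\omega$. Replacing $\xi_t$ by $\xi_t\circ\rho_t$, we may assume that $\xi_1$ preserves $\omega$.

Define $\eta_t$ as before for this new isotopy. Now $\eta_1$ is closed, so $\eta_t-t\eta_1$ is a primitive of $\xi_t^*\omega-\omega$, and it vanishes for $t=0,1$. Moser's method, applied for each $t$ with this primitive, gives a smooth family $\rho_t'$ with $\rho'_0=\rho'_1=\mathrm{id}$ such that $\xi_t\circ\rho_t'$ preserves $\omega$. Since $H^1_c(D;\R)=0$, this isotopy is Hamiltonian.
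\end{proof}

We have no control on the energy of $G$. It will become negligible once the area is concentrated away from the support of $dG$.

\begin{proof}[Proof of Proposition \ref{prop transport}]
Apply Lemma \ref{lemma avoid} to the support $S$ of $\nu$. Let $K\subset D\setminus S$ be a compact set containing the supports of the $dG_t$. Choose two non-negative $2$-forms: $\sigma^+$ has compact support in $O\setminus K$ and mass $\alpha$, while $\sigma^-$ has compact support in $Q^-\setminus K$ and gives each face the same mass as $\nu$.

For small $\delta>0$, let $\chi:D\to[\delta,1]$ be a smooth function, equal to $\delta$ on $K\cup B^+\cup B^-$ and to $1$ outside a compact set, with $\int\chi\,\omega\leq2\delta$. Put
$$\omega'=\chi\,\omega+m^+\sigma^++m^-\sigma^-,$$
where the constants $m^\pm>0$ are determined by $\omega'(D^\pm)=\omega(D^\pm)$. As $\omega'(B^+)=\omega'(B^-)=\delta b$, we also have $\omega'(U^+)=\alpha$. When $\delta\to0$, the constants $m^\pm$ tend to $1$, so $\A_{\omega'}$ tends to $\A_\nu$. For small $\delta$ we may therefore apply Lemma \ref{lemma moser} with $I=(\min h-\frac\eps2,\max h+\frac\eps2)$. We obtain $\rho$, and a Hamiltonian with values in $I$ which carries $\rho^{-1}(L)$ to $L$.

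Since $\omega'=\delta\omega$ on $K$, we have $\omega'(X_G,\cdot)=\delta\,dG$ everywhere. So the Hamiltonian $\delta\,G\circ\rho$ generates, with respect to $\omega$, the isotopy $\rho^{-1}\circ\phi_G^t\circ\rho$. It carries $L_0$ to $\rho^{-1}(L)$, and $e^\pm(\delta\,G\circ\rho)=\delta e^\pm(G)\leq\frac\eps2$ for small $\delta$. The concatenation of the two isotopies has the required properties.
\end{proof}

\section{Proof of the upper bounds}\label{section upper}

We write $|V|$ for the area of a face $V$, and $\osc$ for the difference between the maximum and the minimum of a function on $L\cap L_0$.

For each face $V\subset B^+\cup B^-$, choose a component of $L\setminus L_0$ in the boundary of $V$. Let $V^*$ be the face on the other side of this arc. If $V\subset B^\pm$ then $V^*\subset Q^\pm$. For $x\in L\cap L_0$, set $s_V(x)=1$ if $x$ comes after the chosen arc on $L$, and $s_V(x)=0$ otherwise. Thus $\gamma_x$ runs through the arc exactly when $s_V(x)=1$. Since $U^+$ lies on the left of $L$,
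\begin{equation}\label{eq jump}
w_x(V)=w_x(V^*)\mp s_V(x)\qquad\text{for }V\subset B^\pm .
\end{equation}

Let $\nu$ have one atom in each face $V\subset Q^-$, whose mass is $|V|$ plus the areas of the faces $W\subset B^-$ with $W^*=V$. Its total mass is $1-\alpha$. By \eqref{eq jump}, the function $h=\A_\omega-\A_\nu$ is
$$h(x)=\sum_{V\subset D^+}|V|\,w_x(V)+\sum_{W\subset B^-}|W|\,s_W(x).$$
Both $B^+$ and $B^-$ have area $b$, so we may pair their faces and write
\begin{equation}\label{eq h}
h(x)=\sum_{\substack{V\subset Q^+\\V\neq O}}|V|\,w_x(V)+\sum_{\substack{V\subset B^+\\W\subset B^-}}\frac{|V|\,|W|}{b}\,u_{V,W}(x),
\end{equation}
where $u_{V,W}(x)=w_x(V)+s_W(x)$. The coefficients in \eqref{eq h} are positive and their sum is $\alpha-|O|$.

Each of the functions $w_{\,\cdot\,}(V)$ and $u_{V,W}$ in \eqref{eq h} vanishes on the end segments. By Lemma \ref{lemma range}, each takes its values in $[-\lceil N/2\rceil,\lceil P/2\rceil]$. Hence
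$$-\alpha\lceil N/2\rceil\leq h\leq\alpha\lceil P/2\rceil,$$
and Proposition \ref{prop transport} gives the inequalities of Theorem \ref{theo one-sided}.

We claim that each of these functions has oscillation at most
$$\lceil(P+N)/2\rceil=\lfloor g/2\rfloor+1 .$$
If $P$ or $N$ is even, this number equals $\lceil P/2\rceil+\lceil N/2\rceil$ and we are done. Suppose that $P$ and $N$ are both odd. For $V\subset Q^+$, Lemma \ref{lemma range} gives
$$\osc w_{\,\cdot\,}(V)\leq\lfloor P/2\rfloor+\lfloor N/2\rfloor=(P+N)/2-1 .$$
For $V\subset B^+$ and $W\subset B^-$, formula \eqref{eq jump} gives
$$u_{V,W}=w_{\,\cdot\,}(V^*)+(s_W-s_V),\qquad V^*\subset Q^+ .$$
The function $s_W-s_V$ takes its values either in $\{0,1\}$ or in $\{-1,0\}$, according to the order of the two chosen arcs on $L$. So $\osc u_{V,W}\leq(P+N)/2$, and the claim is proved.

By Proposition \ref{prop transport} and \eqref{eq h},
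$$d(L,L_0)\leq\osc h\leq(\alpha-|O|)\big(\lfloor g/2\rfloor+1\big).$$
Since $|O|>0$, this proves the inequality of Theorem \ref{theo main}.\qed

\section{Optimality}\label{section lower}

The idea of bounding the distance to a spiral from below by embedding the disk in a closed manifold comes from \cite{khanevsky}; see also \cite{seyfaddini}. Those papers use quasimorphisms. To avoid an additive error, we work with a spectral invariant which is not homogenized.

Let $E$ be a closed connected monotone Lagrangian in a closed symplectic manifold $M$, with minimal Maslov number at least $2$ and non-zero quantum homology over $\Z/2$. We need two standard examples: an \emph{equator} of a sphere $\Sigma$, that is, a smooth circle which bisects the area, and the diagonal of $\overline\Sigma\times\Sigma$. Let $\mathcal P\subset\R$ be the discrete group of areas of classes in $\pi_2(M,E)$. Leclercq and Zapolsky \cite[\S1.1]{leclercq-zapolsky} attach to each Hamiltonian $H$ on $M$ a number $\ell(H)$, denoted there by $\ell_+(H)$, with the following properties.

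\begin{itemize}
\item[(S1)] $\int_0^1\min(H_t-K_t)\,dt\leq\ell(H)-\ell(K)\leq\int_0^1\max(H_t-K_t)\,dt$.
\item[(S2)] If $H$ is equal to a constant on $[0,1]\times E$, then $\ell(H)$ is that constant.
\item[(S3)] $\ell(H)$ depends only on the mean value of $H$ and on the homotopy class, with fixed endpoints, of the path $\phi_H^t$.
\item[(S4)] $\ell(H\#K)\leq\ell(H)+\ell(K)$, where $(H\#K)_t=H_t+K_t\circ(\phi_H^t)^{-1}$ generates $\phi_H^t\circ\phi_K^t$.
\item[(S5)] $\ell(H)$ is a critical value of the action functional. In other words it is, modulo $\mathcal P$, the action of a time-one trajectory of $H$ from $E$ to $E$.
\end{itemize}

Suppose that $\phi_F^1(E)=E$, and that all $F_t$ and $dF_t$ vanish at some point of $E$. The trajectories starting on $E$ then form a connected manifold of critical points of the action, and one of them has action $0$. By (S5),
\begin{equation}\label{eq period}
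\ell(F)\in\mathcal P .
\end{equation}

\begin{lemma}\label{lemma lower}
Let $X$ be a convex open subset of a symplectic vector space, symplectically embedded as an open subset of $M$. Suppose that $\Lambda=E\cap X$ is the non-empty intersection of $X$ with an affine Lagrangian subspace. If $G$ and $K$ have compact support in $X$ and $\phi_G^1(\Lambda)=\phi_K^1(\Lambda)$, then $e^+(G)\geq\ell(K)$.
\end{lemma}

\begin{proof}
Write $K=G\#F$. Then $F$ has compact support in $X$ and $\phi_F^1(\Lambda)=\Lambda$. Take the origin on $\Lambda$, and let $F^s_t(z)=s^2F_t(z/s)$ for $0<s\leq1$. These Hamiltonians have compact support in $X$, and their time-one maps preserve $\Lambda$, hence $E$. By \eqref{eq period}, $\ell(F^s)\in\mathcal P$. By (S1) and (S2), $\ell(F^s)$ is continuous in $s$ and tends to $0$ with $s$. So $\ell(F)=0$, and $\ell(K)\leq\ell(G)\leq e^+(G)$.
\end{proof}

Let $\beta=1-\alpha\geq\frac12$. Let $\Sigma$ be the sphere of area $2\beta$, with cylindrical coordinates $(a,\vartheta)\in[0,2\beta]\times\R/\Z$ and area form $da\wedge d\vartheta$. We identify $D$ with $\{a<1\}$ by $z=\sqrt a\,e^{2\pi i\vartheta}$. The function $R=1-a$ generates a loop of rotations of $\Sigma$.

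Fix a smooth function $v$ on $\R$ with $v(t)=-1-t$ for $t\leq-2$, $v(t)=0$ for $t\geq-\frac12$, and $v''>0$ in between. For small $\eps>0$ put
\begin{equation}\label{eq twist}
H_\eps=\eps\,v\big((a-1)/\eps\big).
\end{equation}
This function has compact support in $D$ and takes its values in $[0,1)$. It satisfies $H_\eps\geq R-\eps$ on $\Sigma$, with equality for $a\leq1-2\eps$. In time $s$, its flow rotates each circle $\{a=\mathrm{const}\}$ by $s\tau(a)$ turns, where $\tau(a)=-v'((a-1)/\eps)$.

\begin{prop}\label{prop spirals}
For every integer $j\geq0$ and every $\delta>0$ there is a chord $L$ transverse to $L_0$, with $(P,N)=(2j+1,0)$, such that $\phi_G^1(L_0)=L$ implies $e^+(G)\geq(j+1)\alpha-\delta$.
\end{prop}

\begin{proof}
We may assume $\delta<\alpha$. Let $s_0=\frac1\pi\arccos c\leq\frac12$. Choose $s_1\in(0,s_0)$ close to $s_0$, and then $\eps\in(0,\alpha)$ small, so that in particular $c^2/\cos^2(\pi s_1)<1-2\eps$. We put
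$$H=H_\eps,\qquad s=j+s_1,\qquad L=\phi^1_{sH}(L_0).$$

\emph{Step 1: the crossings.} For $a>c^2$, the corresponding circle meets $L_0$ at two points, which are $\Theta(a)=\frac1\pi\arccos(c/\sqrt a)\leq\frac12$ turns apart. It contains two points of $L\cap L_0$ if $s\tau(a)\in\Z$, and one for each sign such that $s\tau(a)\pm\Theta(a)\in\Z$.

In the disk $a\leq1-2\eps$, the curve $L$ is a straight segment, and there is exactly one crossing. It lies at $a=c^2/\cos^2(\pi s_1)$, which is the origin if $c=0$. For $a\geq1-\frac\eps2$ we find the two end segments. In the ring between, $s\tau$ decreases from $j+s_1$ to $0$ with negative derivative, while $\Theta\in(s_1,\frac12]$ and $\Theta'$ stays bounded as $\eps\to0$. At a solution of $s\tau\pm\Theta\in\Z$ in the ring, $\tau$ belongs to a compact subinterval of $(0,1)$ which is independent of small $\eps$. So $-\tau'$ is of order $1/\eps$ there. Hence each of $s\tau$, $s\tau+\Theta$ and $s\tau-\Theta$ takes exactly $j$ integer values in the ring, each once and with negative derivative. Thus $L$ is transverse to $L_0$, with $4j+1$ crossings. By \eqref{eq crossings},
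\begin{equation}\label{eq PN}
P+N\leq2j+1 .
\end{equation}

\emph{Step 2: rotations.} Suppose that $\phi_G^1(L_0)=L$. Let $X=\{a<a_0\}$, with $a_0<1$, contain the supports of $G$ and $H$. Both components of $X\setminus L_0$ have area less than $\beta$, so there is an equator $E$ of $\Sigma$ with $E\cap X=L_0\cap X$. Here $\mathcal P=\beta\Z$, and Lemma \ref{lemma lower} gives $e^+(G)\geq\ell(sH)$.

Let $\psi_t$ be a Hamiltonian isotopy of $\Sigma$ with $\psi_1(E)=\{a=\beta\}$. For $m\in\Z$, the functions $mR\circ\psi_t$ generate a homotopy of loops, and $R\circ\psi_1=\alpha$ on $E$. By (S3) and (S2),
$$\ell(mR)=m\alpha\qquad(m\in\Z).$$
For $m>0$, (S4) and (S1) now give $m\,\ell(s_1R)\geq\ell(ms_1R)=ms_1\alpha+O(1)$. Hence $\ell(s_1R)\geq s_1\alpha$, and by (S1)
\begin{equation}\label{eq window}
0<s_1(\alpha-\eps)\leq\ell(s_1H)\leq s_1<\beta .
\end{equation}

\emph{Step 3: the last fraction of a turn.} Let $0<t\leq s_1$. The trajectories of $tH$ from $E$ to $E$ which lie in $\{a\geq1-\frac\eps2\}$ are constant and have action $0$. As in Step 1, there is exactly one other trajectory, and it lies at $a=c^2/\cos^2(\pi t)$. It depends smoothly on $t$ and shrinks to a point as $t\to0$. Since it is a critical point of the action, the $t$-derivative of its action is the value of $H$ on it. Its action is therefore
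$$A(t)=\int_0^t\Big(1-\eps-\frac{c^2}{\cos^2\pi t'}\Big)dt'=(1-\eps)t-\frac{c^2}\pi\tan\pi t\in(0,\beta).$$
By (S5) and \eqref{eq window}, $\ell(s_1H)=A(s_1)$. Functions of $a$ commute, so (S1) and (S4) give
\begin{align*}
\ell(sH)\geq\ell(s_1H+jR)-j\eps&\geq\ell(s_1H)-\ell(-jR)-j\eps\\
&=A(s_1)+j(\alpha-\eps).
\end{align*}
When $\eps\to0$ and then $s_1\to s_0$, the number $A(s_1)$ tends to $s_0-\frac c\pi\sqrt{1-c^2}$, which is the area $\alpha$ of $D^+$. So $s_1$ and $\eps$ can be chosen, independently of $G$, such that $e^+(G)\geq(j+1)\alpha-\delta$.

Finally, this bound exceeds $j\alpha$. The inequality of Theorem \ref{theo one-sided} then forces $P\geq2j+1$, and \eqref{eq PN} gives $(P,N)=(2j+1,0)$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{theo main} and \ref{theo one-sided}]
One can increase $P$ by $1$, leaving $N$ unchanged, with arbitrarily small energy. To do so, make $L$ straight near a crossing $x$ of maximal index. Then apply a twist supported in a tiny disk centred at $x$, whose angle decreases from $\pi$ at the centre to $0$. The index of $x$ goes up by $1$, and two new crossings appear, both with the former index of $x$. The opposite twist at a crossing of minimal index increases $N$ by $1$.

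The conclusion of Proposition \ref{prop spirals} therefore holds for any prescribed $P\geq2j+1$ and $N\geq0$. The choice $j=\lfloor g/2\rfloor$, $(P,N)=(g+1,0)$ completes the proof of Theorem \ref{theo main}. The choice $j=\lceil P/2\rceil-1$ shows that the first constant of Theorem \ref{theo one-sided} is optimal when $P\geq1$. When $P=0$ it is optimal because $e^+\geq0$. The reflection $z\mapsto-\bar z$ exchanges $P$ with $N$ and $e^+$ with $e^-$, so the second constant is optimal as well.
\end{proof}

\section{Graphs in the bidisk}\label{section graphs}

In this section $c=0$, so that $\Sigma$ has area $1$. Let $\phi=\phi_K^1$ be a Hamiltonian diffeomorphism of $D$. Choose a compactly supported function $\chi:D\to[0,1]$, equal to $1$ on an open disk containing the support of $K$. The Hamiltonian
$$\widehat K_t(z,z')=\chi(z)K_t(z')$$
carries $\Delta$ to $\Gamma_{\phi_K^t}$ in time $t$, and $e^\pm(\widehat K)=e^\pm(K)$.

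Assume that $\Gamma_\phi$ is transverse to $\Delta$. Recall that a non-degenerate fixed point has Conley--Zehnder index $2k$ if $d\phi$ has a positive eigenvalue there, with an eigenvector which makes $k$ turns along the isotopy. It has index $2k+1$ if all tangent vectors make more than $k$ and fewer than $k+1$ turns.

Let $\lambda=a\,d\vartheta$, and let $f$ be the compactly supported function with $df=\phi^*\lambda-\lambda$. Its restriction $\A$ to the fixed point set is the \emph{action}. It vanishes on the collar. The two lemmas below play the roles of Proposition \ref{prop transport} and Lemma \ref{lemma first}. The first combines rescaling with Sikorav's displacement trick (see \cite[Chapter 5]{hofer-zehnder}).

\begin{lemma}\label{lemma scaling}
We have $d(\Gamma_\phi,\Delta)\leq\frac12(\max\A-\min\A)+1$.
\end{lemma}

\begin{proof}
Extend $\phi$ by the identity, and let $\Gamma_t$ be the graph of $z\mapsto\sqrt t\,\phi(z/\sqrt t)$ over $D$, for $\frac12\leq t\leq1$. Viewed as a function on $\Gamma_\phi$, $f$ is a primitive of the radial Liouville form $(-\lambda)\oplus\lambda$. Hence, if $F$ is a compactly supported extension of $f$ to $D\times D$, the Hamiltonian $F(\cdot/\sqrt t)$ generates the path $\Gamma_t$.

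Let $\eps>0$. Cutting $f$ off as in the proof of Lemma \ref{lemma moser}, we can take $F=F'+F''$, where $F'$ has values in $[\min\A-\eps,\max\A+\eps]$ and $F''$ vanishes near $\Delta$. Let $\Psi_t$ be the flow of $F''(\cdot/\sqrt t)$, starting at $t=\frac12$. It preserves $\Delta$, and the path $\Psi_t^{-1}(\Gamma_t)$ is generated by $F'(\Psi_t(\cdot)/\sqrt t)$. Therefore
$$d(\Gamma_\phi,\Delta)=d(\Psi_1^{-1}(\Gamma_1),\Delta)\leq\tfrac12(\max\A-\min\A)+\eps+d(\Gamma_{1/2},\Delta).$$

We have $\Gamma_{1/2}=\Phi(\Delta)$ for a Hamiltonian diffeomorphism $\Phi$ supported in $U\times U$, where $U$ is a round disk of area less than $\frac12$. The disk $U$ is displaced by a conjugate $\psi$ of the half turn generated by $\frac12H_{\eps'}$, for small $\eps'$. Thus $d(\Gamma_\psi,\Delta)\leq\frac12$, and $\Gamma_\psi$ is disjoint from $U\times U$. Consequently $\Phi(\Gamma_\psi)=\Gamma_\psi$, and
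\[
d(\Gamma_{1/2},\Delta)\leq d(\Phi(\Delta),\Phi(\Gamma_\psi))+d(\Gamma_\psi,\Delta)\leq1 .\qedhere
\]
\end{proof}

The second lemma uses two classical results.

\begin{itemize}
\item[(F)] (Franks \cite{franks}.) Consider a homeomorphism of the closed annulus which is isotopic to the identity and preserves a finite measure of full support, and fix a lift to the universal cover. If an integer $k$ lies strictly between the rotation numbers of two points, then the lift translates some point by exactly $k$ turns.
\item[(N)] (Homotopy invariance of the index of a Nielsen class \cite[Chapter I]{jiang}.) Let $Y$ be a compact connected surface, possibly with boundary, of non-zero Euler characteristic. If $\xi_t:Y\to Y$ is a homotopy with $\xi_0=\mathrm{id}$, then $\xi_1$ has a fixed point $y$ whose trajectory $t\mapsto\xi_t(y)$ is contractible in $Y$.
\end{itemize}

Its proof is in the spirit of the maximal unlinked sets used by Le Calvez \cite{lecalvez}. A related passage from linking to torsion, for orbits which need not be fixed, appears in \cite{beguin-boubaker}.

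\begin{lemma}\label{lemma action}
Let $k$ be a non-zero integer with $\min\A<k<\max\A$. Then $\phi$ has a non-degenerate fixed point of index $2k$.
\end{lemma}

\begin{proof}
There is a non-degenerate fixed point $x$ such that $k$ lies strictly between $0$ and $\A(x)$. Actions and indices are invariant under conjugation, so we may assume that $x=0$. Since $D$ is simply connected, there is a smooth compactly supported isotopy $\phi_t$ from the identity to $\phi$ which fixes $0$. Let $r_s$ be the rotation by $s$ turns.

Let $Z$ be a set of non-degenerate fixed points containing $0$. We call $Z$ \emph{admissible} if there is a smooth isotopy $\xi_t$ of $\overline D$, from the identity to $\phi$, which fixes $Z$ pointwise and equals $r_{-kt}$ on $\partial D$. The set $\{0\}$ is admissible, and for it we take $\xi_t=r_{-kt}\circ\phi_t$. Let $Y_Z$ be the compact surface obtained from $\overline D$ by replacing each point of $Z$ by its circle of directions. The isotopy $\xi_t$ extends to $Y_Z$.

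We claim that $\xi_1$ has a fixed point in $Y_Z$ with contractible trajectory. If $Z$ has at least two points, this is (N). If $Z=\{0\}$, let $T=\vartheta\circ\phi-\vartheta$ be the real valued angular displacement along $\phi_t$ in the annulus $Y_Z$. It vanishes near $\partial D$, while $\phi^*\lambda$ vanishes on the other boundary circle. Since $d\vartheta\wedge\lambda=0$, Stokes' formula gives
$$\int T\,\omega=-\int dT\wedge\phi^*\lambda=\int d\vartheta\wedge\phi^*\lambda=\int d\vartheta\wedge df=f(0)=\A(x).$$
By Birkhoff's ergodic theorem, the mean rotation number is $\A(x)$. So $k$ lies strictly between the rotation number of some point and the rotation number $0$ of $\partial D$. The claim follows from (F).

Now take an admissible set $Z$ which is maximal for inclusion, and let $y\in Y_Z$ be given by the claim. The trajectories of the points of the collar are freely homotopic to $\partial D$ run through $-k$ times. They are not contractible in $Y_Z$, so $y$ is not in the closed collar. Suppose that $y$ is a non-degenerate fixed point outside $Z$. Lifting a null-homotopy of its trajectory, we get a smooth loop $q_t$ of compactly supported diffeomorphisms of $D\setminus Z$, based at the identity, with $q_t(y)=\xi_t(y)$. Then $q_t^{-1}\circ\xi_t$ shows that $Z\cup\{y\}$ is admissible, a contradiction.

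So $y$ is a direction at some point $z\in Z$. It is an eigendirection of $d\phi(z)$ with positive eigenvalue, and its total rotation along $\xi_t$ is zero. It thus makes $k$ turns along the isotopy $r_{kt}\circ\xi_t$, which joins the identity to $\phi$ and fixes $\partial D$ pointwise. For any such isotopy, the total rotation of tangent directions is a continuous function on the unit tangent bundle of $\overline D$. It is determined modulo $\Z$ by $\phi$, and it vanishes on the directions tangent to $\partial D$. It is therefore the same as for the Hamiltonian isotopy, and $z$ has index $2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo graphs}]
By Lemma \ref{lemma action}, any two non-zero integers in the interval $(\min\A,\max\A)$ differ by at most $g/2$. The length of this interval is thus at most $g/2+3$. Lemma \ref{lemma scaling} gives the upper bound.

For the lower bound, let $E$ be the diagonal of $M=\overline\Sigma\times\Sigma$, for which $\mathcal P=\Z$. We regard functions on $\Sigma$ as functions of the second factor of $M$. Let $j=\lfloor g/4\rfloor$ and $k=2j+1$. The loop generated by $2kR$ is contractible and $R$ has mean value $\frac12$. By (S2), (S3) and (S4),
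$$2\ell(kR)\geq\ell(2kR)=k .$$
Both $R$ and $dR$ vanish at the pole $a=1$, so $\ell(kR)\in\Z$ by \eqref{eq period}. Hence $\ell(kR)\geq j+1$.

Let $K=(k-\eps)H_\eps$, with $H_\eps$ as in \eqref{eq twist}, and let $\phi=\phi_K^1$. We have $K\geq kR-(k+1)\eps$. Moreover $K=\widehat K\#F$ for a Hamiltonian $F$ which vanishes on $E$, because $K=\widehat K$ on all the graphs $\Gamma_{\phi_K^t}$. Lemma \ref{lemma lower} with $X=D\times D$, together with (S4), (S2) and (S1), gives
$$d(\Gamma_\phi,\Delta)\geq\ell(\widehat K)\geq\ell(K)\geq j+1-(k+1)\eps .$$

Apart from the collar, the fixed point set of $\phi$ consists of the origin, of index $2k-1$, and of $k-1$ circles, which make $1,\ldots,k-1$ turns. A generic $C^\infty$-small Hamiltonian perturbation, supported near these circles, makes the graph transverse. The circle which makes $i$ turns is replaced by fixed points with indices in $[2i-1,2i+1]$. All indices then lie in $[1,2k-1]$, so the index gap is at most $2k-2=4j\leq g$. The perturbation changes the distance by as little as we wish, and letting $\eps\to0$ ends the proof.
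\end{proof}

\begin{thebibliography}{99}

\bibitem{beguin-boubaker} F. B\'eguin and Z. Rezig Boubaker, \emph{Existence of orbits with non-zero torsion for certain types of surface diffeomorphisms}, arXiv:1101.2521.

\bibitem{dietzsch} P. Dietzsch, \emph{Bounding the Lagrangian Hofer metric via barcodes}, arXiv:2304.05628.

\bibitem{entov-polterovich} M. Entov and L. Polterovich, \emph{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. 2003, no. 30, 1635--1676.

\bibitem{franks} J. Franks, \emph{Recurrence and fixed points of surface homeomorphisms}, Ergodic Theory Dynam. Systems $8^*$ (1988), 99--107.

\bibitem{hofer-zehnder} H. Hofer and E. Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem{humiliere} V. Humili\`ere, \emph{Hofer's distance on diameters and the Maslov index}, arXiv:1103.1804.

\bibitem{jiang} B. Jiang, \emph{Lectures on Nielsen fixed point theory}, Contemp. Math. 14, Amer. Math. Soc., 1983.

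\bibitem{khanevsky} M. Khanevsky, \emph{Hofer's metric on the space of diameters}, J. Topol. Anal. 1 (2009), 407--416; arXiv:0907.1499.

\bibitem{lecalvez} P. Le Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes \'Etudes Sci. 102 (2005), 1--98.

\bibitem{leclercq-zapolsky} R. Leclercq and F. Zapolsky, \emph{Spectral invariants for monotone Lagrangians}, J. Topol. Anal. 10 (2018), 627--700; arXiv:1505.07430.

\bibitem{masatani} Y. Masatani, \emph{On a family of Lagrangian submanifolds in bidisks and Lagrangian Hofer metric}, arXiv:1501.03608.

\bibitem{polterovich-shelukhin} L. Polterovich and E. Shelukhin, \emph{The space of equators has infinite Hofer's diameter}, arXiv:2610.31940.

\bibitem{seyfaddini} S. Seyfaddini, \emph{Unboundedness of the Lagrangian Hofer distance in the Euclidean ball}, arXiv:1310.1057.

\end{thebibliography}

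\end{document}
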